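\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The Neuwirth conjecture for algebraic knots]{Cores of algebraic tangles and the Neuwirth conjecture for algebraic knots without exceptional ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large algebraic knot bounds a $\pi_1$-essential nonorientable spanning surface, and hence satisfies the Neuwirth conjecture, provided that none of its ends is one of the three Montesinos tangles $(1/2,1/3)$, $(1/2,1/5)$, $(1/3,1/3)$. No condition is imposed on the other rational tangles or on the gluing maps. The proof attaches to a tangle a finite subgraph of the Farey graph, called a core, whose existence is preserved by tangle sums. For two infinite families of Montesinos tangles, we obtain the same conclusion for every knot which is the union of such a tangle and an arbitrary essential tangle.
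\end{abstract}

\maketitle

\section{Introduction}

Neuwirth conjectured that every non-trivial knot $K\subset S^3$ lies on a closed surface whose intersection with the exterior of $K$ is connected and essential (\cite{N}). Culler and Shalen proved the group-theoretic version (\cite{CS}), but the conjecture itself is open (\cite[Remark 5.19]{K}). It holds whenever $K$ bounds a $\pi_1$-essential nonorientable spanning surface. Ichihara, Ohtouge and Teragaito asked when such a surface exists (\cite{IOT}), and Ozawa and Rubinstein called its existence the strong Neuwirth conjecture (\cite{OR}). Dunfield found a hyperbolic knot which has none (\cite{D}).

For alternating knots, the Neuwirth conjecture follows from Aumann's work (\cite{A}). Ozawa showed that Murasugi sums preserve $\pi_1$-essentiality. This settles adequate knots, and those algebraic (or arborescent) knots which bound a nonorientable plumbing of bands with all weights different from $0,\pm1$ (\cite{O1}). Ozawa and Rubinstein settled Montesinos knots and almost all generalized arborescently alternating knots (\cite{OR}). See \cite{O3} for the other known cases, and \cite{C}, \cite{BS} for algebraic knots.

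In this paper, we treat algebraic knots with arbitrary trees and arbitrary gluing maps. We do not reach all of them: three specific tangles have to be excluded at the ends of the tree. We use the edge paths and saddles of Hatcher and Thurston (\cite{HT}) and Hatcher and Oertel (\cite{HO}), Stallings' foldings (\cite{S}), and a comparison of minimal genus surfaces in the manner of Gabai (\cite{G}) and Scharlemann and Thompson (\cite{ST}).

\subsection{Cores of algebraic tangles}

Let $R(r)$ be the rational tangle of slope $r$. The sum $T_1+T_2$ of 2-string tangles is formed along twice punctured disks of boundary slope $\infty$, and we allow any choice of slope coordinates on each summand. A tangle is {\em algebraic} if it is rational, or a sum of two algebraic tangles in which every rational summand has slope outside $\mathbb Z\cup\{\infty\}$. We consider only algebraic tangles without closed components.

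A sum $R(r_1)+R(r_2)$ occurring in this construction is an {\em end} of {\em type} $(r_1,r_2)$. Types are taken modulo integers, up to order and up to a simultaneous change of sign. An end is {\em clasped} if its type is $(1/2,r)$, and {\em small} if its type is $(k/(2k+1),\,l/(2l+1))$ for some $k,l\ge1$.

In the next section we single out certain vertices of the Farey graph as {\em clean} for a tangle, and certain directed edges as {\em good}. A {\em core} is a finite connected set of at least two clean vertices such that every edge leaving the set is good.

\medskip
\noindent{\bf Theorem \ref{core}}
{\em A non-rational algebraic tangle with no clasped end and no small end has a core.}

\subsection{Algebraic knots}

A connected spanning surface for a link is {\em essential} if it is $\pi_1$-injective in the link exterior and is not a M\"obius band bounded by the unknot. This is the usual notion of $\pi_1$-essentiality (see \cite[Section 2]{K}). A knot is {\em large algebraic} if it is the union of two non-rational algebraic tangles. Its ends are the ends of these two tangles.

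\begin{theorem}\label{main}
Let $K$ be a large algebraic knot with no end of type $(1/2,1/3)$, $(1/2,1/5)$ or $(1/3,1/3)$. Then $K$ bounds an essential nonorientable spanning surface.
\end{theorem}

The remaining clasped and small ends are handled by a result in which the rest of the knot need not be algebraic. A tangle is {\em essential} if its four-punctured boundary sphere is incompressible in the complement of the strings.

\begin{theorem}\label{local}
Let a knot $K$ be the union of an essential tangle and $R(r_1)+R(r_2)$, where $0<r_1,r_2\le1/2$. Suppose that either
\begin{enumerate}
\item $r_1=p/q$ in lowest terms, with $q$ odd and $p>1$, or
\item $r_1=1/q$ with $q\ge7$ odd, and $r_2=1/2$.
\end{enumerate}
Then $K$ bounds an essential nonorientable spanning surface.
\end{theorem}

\begin{corollary}
The knots in Theorems \ref{main} and \ref{local} satisfy the Neuwirth conjecture.
\end{corollary}

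\begin{proof}
The boundary of a regular neighborhood of the spanning surface can be positioned to contain $K$. It meets the exterior in the orientation double cover of the surface, which is connected and essential.
\end{proof}

The three excluded tangles all occur in the pretzel diagrams $(-2,3,3)$ and $(-2,3,5)$ of the torus knots of types $(3,4)$ and $(3,5)$. We leave open the case of large algebraic knots with such an end to which Theorem \ref{local} does not apply.

\section{Spanning surfaces in tangles}

\subsection{Clean surfaces and marked surfaces}

Let $(B,T)$ be a tangle. A slope corresponds to a pair of disjoint arcs $a,b\subset\partial B$ joining the points of $\partial T$. We put $\Delta(p/q,p'/q')=|pq'-p'q|$, and two slopes are adjacent in the Farey graph if $\Delta=1$. The {\em class} of $p/q$ is $(p,q)$ modulo $2$. The three classes correspond to the three pairings of $\partial T$, and each Farey triangle has one vertex in each class. The class of $T$ is the pairing given by its strings. The class of $R(r)$ is that of $r$. If $R(r_1)+R(r_2)$ has no closed component, then at most one denominator is even, and its class is that of $r_1+r_2$ (\cite[Lemma 2.7]{O2}).

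An orientation of $T$ gives two incoming and two outgoing endpoints. We say that the class which pairs the incoming points is {\em forbidden}.

A {\em spanning surface of slope $t$} is a surface $F\subset B$ without closed components such that $\partial F=T\cup a\cup b$, where $F\cap\partial B=a\cup b$ has slope $t$. If $F$ is oriented, then $t$ is not in the forbidden class of the induced orientation.

Let $N$ be the exterior of $T$ cut along $F$, let $\wt F\subset\partial N$ be the resulting double cover of $F$, and let $A$ be the annulus $N\cap\partial B$. We take four base points in $A\cap\wt F$, one on each side of $a$ and of $b$, and write $\pi(\cdot)$ for fundamental groupoids on the base points. We say that $F$ is {\em injective} if $\pi(\wt F)\to\pi(N)$ is injective. Let $\cB(F)\subset\pi(A)$ consist of the paths which are homotopic in $N$ to paths in $\wt F$.

Three kinds of paths in $A$ will be used. A {\em meridian arc} joins the two sides of $a$, or of $b$, by a half turn around $A$. A {\em loop} makes one full turn. A {\em spanning arc} $\gamma$ runs from $a$ to $b$. Attaching a band to $F$ along $\gamma$ and pushing it into $B$, we obtain a surface $F_\gamma$ whose slope $s$ is adjacent to $t$. We say that $\gamma$ points {\em toward} $s$. Exactly two spanning arcs $\gamma,\gamma'$ point toward each neighbor $s$, and they have no common endpoint. Indeed $R(s)$ has a spanning surface of slope $t$ which is a disk, called the {\em band toward} $s$. For this surface $N=A\times[0,1]$, and the two components of $\wt F$ run along $\gamma$ and $\gamma'$.

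\begin{lemma}[{\cite[Lemma 3.4]{O1}}]\label{plumb}
A Murasugi sum, in particular a plumbing, of two essential spanning surfaces is essential.
\end{lemma}

An edge path $r=s_0,\dots,s_n$ with all $d_i=\Delta(s_{i-1},s_{i+1})\ge2$ gives a spanning surface of slope $s_n$ for $R(r)$. It is obtained from the band toward $s_{n-1}$ by successively plumbing unknotted annuli and M\"obius bands with $\pm d_i$ half twists, each on whichever side we like (\cite{HT}). These annuli and M\"obius bands are essential. So we adopt the following convention.

A {\em surface for} $T$ is a spanning surface $F^+$ of $T$, together with a surface $F$ from which $F^+$ is obtained by successively plumbing essential annuli and M\"obius bands in the interior of $B$. The symbols $N$, $\wt F$, $\cB$ and the word injective refer to $F$. In this sense, the band toward $s_{n-1}$ is a surface for $R(r)$.

A surface is {\em clean} if it is injective and $\cB(F)$ contains only trivial paths. It is {\em marked} by a spanning arc $\beta$ if it is injective, $\cB(F)$ is generated by $\beta$, and both $F$ and $F^+$ have boundary compressing disks meeting $\partial B$ in $\beta$. A slope is {\em clean} for $T$ if $T$ has a clean surface of that slope. A directed edge $s\to t$ is {\em good} for $T$ if, for each of the two spanning arcs at $t$ toward $s$, there is a surface of slope $t$ marked by that arc.

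\begin{lemma}\label{normal}
Let a manifold $N$ be cut into pieces $N_i$ along disjoint two-sided $\pi_1$-injective surfaces carrying base points. Let $H_i\subset\pi(N_i)$ be subgroupoids such that, for each cutting surface $D$, the groupoids on its two sides have the same intersection with $\pi(D)$. Then the amalgam of the $H_i$ over these intersections injects into $\pi(N)$, and its image meets $\pi(N_i)$ in $H_i$.
\end{lemma}

\begin{proof}
Write an element of the amalgam as a product with the least number of crossings of the cutting surfaces. A factor which leaves a cutting surface $D$, returns to it from the same side and lies in $\pi(D)$ could be transferred to the other side. So there is no such factor, and the normal form theorem for graphs of groups gives both assertions.
\end{proof}

We shall use this lemma to show that surfaces in $S^3$ are injective. If $F$ is a M\"obius band bounded by the unknot, then every path of $N$ with ends on $\wt F$ is homotopic into $\wt F$. In our applications the meridian arcs are not, by the last assertion of the lemma. Hence the surfaces obtained are essential.

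A subgroupoid of $\pi(A)$ containing a spanning arc $\beta$ is {\em $\beta$-thin} if it contains no meridian arc, no loop at an endpoint of $\beta$, and does not contain $\beta'$.

Suppose that $F\subset B$ is the union of surfaces $F_i$ in disjoint balls $B_i$ and of disks in the rest of $B$. Suppose also that each $F_i$ is a band, is clean, or is marked by an arc $\beta_i$. Let $Y$ be the part of $N$ outside the balls. It contains $A$ and the annuli $A_i\subset\partial B_i$, and we regard each side of each disk as a single base point. Let $\Gamma$ be the graph on the base points whose edges are the arcs $\beta_i$, the two sides of each band, and possibly one spanning arc $\gamma$ of $A$.

\begin{lemma}\label{glue}
Suppose that $\pi(\Gamma)\to\pi(Y)$ is injective, with image $G$. Suppose that $G\cap\pi(A_i)$ is trivial when $F_i$ is clean, and $\beta_i$-thin when $F_i$ is marked.
\begin{enumerate}
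\item If $\gamma$ is absent, then $F$ is injective and $\cB(F)=G\cap\pi(A)$.
\item If $\gamma$ is present and $G\cap\pi(A)$ is $\gamma$-thin, then $F_\gamma$ is marked by the arc dual to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i$ be marked, with boundary compressing disk $D_i$. Enlarge $Y$ by a neighborhood of $A_i\cup D_i$. This does not change its homotopy type, and the strip of $\wt F_i$ absorbed into $Y$ represents $\beta_i$. The new frontier is a disk $\Omega$, a copy of $A_i$ cut along $\beta_i$. It meets $\wt F_i$ in four arcs, namely the two edges of the strip and the two sides of $a$ and $b$ not met by $\beta_i$.

The six paths in $\Omega$ between distinct arcs represent the four meridian arcs, $\beta_i'$, and a loop at an endpoint of $\beta_i$. Thus thinness says exactly that $G\cap\pi(\Omega)$ is trivial. The groupoid of the remaining part of $\wt F_i$ also meets $\pi(\Omega)$ trivially, because $\cB(F_i)$ is generated by $\beta_i$. Now absorb the complements of the bands into $Y$ and apply Lemma \ref{normal}. This gives (1).

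In (2), the same argument shows that $\wt F\cup\gamma$ injects and that its image meets $\pi(A)$ in a $\gamma$-thin groupoid. The surface $F_\gamma$ has a boundary compressing disk along the dual arc $\beta$. Decompose its complement as above. One piece is $N$, containing $\wt F\cup\gamma$, and the other is a solid torus containing $\beta$. They meet in a copy $\Omega$ of $A$ cut along $\gamma$. Both groupoids meet $\pi(\Omega)$ trivially, so Lemma \ref{normal} gives (2).
\end{proof}

Duality is a bijection between the two arcs at $t$ toward $s$ and the two arcs at $s$ toward $t$. So to prove that $t\to s$ is good, it is enough to verify (2) for each arc $\gamma$ toward $s$. The surfaces $F_i$ may depend on $\gamma$.

\begin{lemma}\label{close}
Let a knot $K$ be the union of tangles $T$ and $T'$, with common slope coordinates. Suppose that $t$ is clean for both, or that some edge with endpoint $t$ is good for $T$ and its reverse is good for $T'$. Then $K$ has an essential spanning surface, which is nonorientable if $t$ lies in the class forbidden by the orientation of $K$.
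\end{lemma}

\begin{proof}
Two clean surfaces glue to an essential surface by Lemmas \ref{normal} and \ref{plumb}.

In the second case, choose surfaces marked by dual arcs. Each is obtained from its boundary compression by adding the same saddle, and we glue them so that they share this saddle. Pushing the saddle first into one ball and then into the other, we can undo all the plumbings of our convention. The complement of the resulting surface is the union of two pieces along a disk $\Omega$ as in Lemma \ref{glue}, and both groupoids meet $\pi(\Omega)$ trivially. So Lemmas \ref{normal} and \ref{plumb} apply again.

In each case, a parallel copy of the Conway sphere meets the surface in two arcs of slope $t$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{chain}
Let $s,s'$ be adjacent to $t$, and put $d=\Delta(s,s')$. Then $t\to s'$ is good if either $s\to t$ is good and $d\ge2$, or the band of slope $t$ toward $s$ is a surface for $T$ and $d\ge3$.
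\end{lemma}

\begin{proof}
Apply Lemma \ref{glue} with $Y=A\times[0,1]$. An arc $\beta$ toward $s$ and an arc $\gamma$ toward $s'$ differ by $d$ half turns.

If $d$ is odd, then $\Gamma$ has no cycle. A path in $\Gamma$ joining the two sides of $a$ or of $b$ makes $d\ge3$ half turns, and one joining the endpoints of $\gamma'$ differs from $\gamma'$ by $2d$ half turns. The same is true of $\beta'$ in the first case, since one of its endpoints is isolated in $\Gamma$.

If $d$ is even, then in the first case we choose $\beta$ to have no endpoint in common with $\gamma$. In the second case, $\Gamma$ consists of a cycle making $d\ge4$ half turns and an arc different from $\gamma'$. All the required groupoids are therefore thin.
\end{proof}

\subsection{Summation of surfaces}

Let $T=T_1+T_2$. We first add surfaces of slope $\infty$. For $0<r<1$, the expansions of $r$ and $1-r$ in the form
\[
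1/(m_1-1/(m_2-\cdots)),\qquad m_i\ge2,
\]
give a decreasing edge path from $r$ to $0$ and an increasing one from $r$ to $1$. Both continue to $\infty$, and their numbers $d_i$ are the entries of the expansions in reverse order. So the bands of slope $\infty$ toward $0$ and toward $1$ are surfaces for $R(r)$.

\begin{lemma}\label{series}
Let $t_1,t_2,j$ be integers.
\begin{enumerate}
\item Suppose that for each $T_i$, either $\infty$ is clean or $t_i\to\infty$ is good. Then $\infty$ is clean for $T$. Moreover $\infty\to j$ is good for $T$ if $j\ne t_1+t_2$, and for every $j$ if $\infty$ is clean for some $T_i$.
\item Let $T_2=R(r)$ with $0<r<1$, and let $t_2\in\{0,1\}$.
\begin{enumerate}
\item If $\infty$ is clean for $T_1$, then it is clean for $T$.
\item If $t_1\to\infty$ is good for $T_1$, then $t_1+t_2\to\infty$ is good for $T$, and so is $\infty\to j$ whenever $|j-t_1-t_2|\ge2$.
\item If $\infty\to t_1$ is good for $T_1$, then $\infty\to t_1+t_2$ is good for $T$.
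\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Here $Y$ is a solid torus in which $A,A_1,A_2$ are longitudinal. There are six base points $0^\pm,1^\pm,2^\pm$, the sides of the left, middle and right vertical arcs. After twisting, we may assume that $t_1=t_2=0$, and then $j$ becomes $w=j-t_1-t_2$. The two arcs of $A_i$ toward $0$ join $(i-1)^\pm$ to $i^\pm$ without winding. An arc $\gamma$ of $A$ toward $w$ runs from the left arc to the right arc making $w$ half turns.

If one surface is clean, or if we choose two marking arcs of opposite signs, then no path crosses from left to right. This gives the clean surfaces.

A marked surface and a band give exactly one crossing path, of either prescribed sign. The boundary compressing disk extends along the band. It also extends for $F^+$, if we plumb on the other side of the band. This gives $t_1+t_2\to\infty$.

Given $\gamma$, choose each marking arc to have no endpoint in common with $\gamma$. Then $\Gamma$ has no cycle. If one $F_i$ is clean, then the edges of $\Gamma$ are disjoint. Otherwise, a path in $\Gamma$ which is not a single edge makes $\pm w$ half turns if it uses $\gamma$, and none if it does not. For $w\ne0$ it is therefore neither $\gamma'$ nor some $\beta_i'$. Such a path joins the two sides of a vertical arc only if $F_2$ is a band and $w$ is odd, and then $|w|\ge3$. Lemma \ref{glue} gives the edges $\infty\to j$.

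For (c), write a marked surface for $T_1$ as a surface of slope $\infty$ followed by a saddle. Insert the band for $T_2$, with its plumbings, before the saddle. Undoing these plumbings returns the original marked surface, with slopes shifted by $t_2$.
\end{proof}

Next let $F_i$ have integral slope $t_i$, so that the sum $F$ has slope $j=t_1+t_2$. After twisting, $B_1$ and $B_2$ lie side by side, and $F$ is the union of $F_1,F_2$ and two flat disks, one above and one below the balls. Then $Y$ retracts to a graph with a front vertex, a back vertex and three edges $y,z,x$. These edges pierce the plane of the diagram to the left of $B_1$, between the balls, and to the right of $B_2$.

A spanning arc of $A_i$ toward $t_i+1/k$, or of $A$ toward $j-1/k$, is said to have {\em length} $k$. It is a word of $|k|$ letters, alternating between the two letters of its annulus. The four base points form two diagonal pairs $\mathsf L=\{v,\bar v\}$ and $\mathsf R=\{u,\bar u\}$. An arc of even length joins $v$ to $u$, or $\bar v$ to $\bar u$. An arc of odd length has both ends in $\mathsf L$ or both in $\mathsf R$. With the pairs suitably named, the first letter of an arc is given by the following table.
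\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{k>0} & \multicolumn{2}{c}{k<0}\\
 & \text{from }\mathsf L & \text{from }\mathsf R & \text{from }\mathsf L & \text{from }\mathsf R\\ \hline
A_1 & y & z & z & y\\
A_2 & z & x & x & z\\
A & x & y & y & x
\end{array}
\]

We subdivide $\Gamma$ into edges labeled by letters and fold it (\cite{S}). That is, we repeatedly identify two edges with the same letter at the same vertex. Every fold below identifies edges whose other endpoints are distinct. So it is a homotopy equivalence, and $\Gamma$ injects. The groupoid $G\cap\pi(A)$ consists of the paths between base points in the folded graph which use only $x$ and $y$, and similarly for $A_i$. We call an annulus {\em exact} if this groupoid is generated by the arcs of $\Gamma$ belonging to that annulus.

\begin{lemma}\label{onefold}
Suppose that all arcs of $\Gamma$ have at least two letters, and that at most one pair of edges can be folded. Then this is the only fold, and all three annuli are exact, with one exception. If the two arcs being folded both have two letters, then the third annulus acquires just the loop at their other common endpoint.
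\end{lemma}

\begin{proof}
The two arcs belong to different annuli, so their second letters differ and the folding stops. Fix an annulus. An interior vertex of an arc belonging to another annulus is a dead end for the fixed pair of letters, unless it is the vertex created by the fold. That vertex gives a new passage only for the third annulus, along the second edges of the two arcs. This passage also reaches a dead end, unless both arcs have two letters.
\end{proof}

We say that a tangle has an {\em entry} at an integer $t$ if $t$ is clean, or if $t+1/k\to t$ is good for some $|k|\ge2$. In the second case the entry has length $k$, and we may use either of the two marking arcs. For $0<r<1$, the tangle $R(r)$ has a band of length $\lceil1/r\rceil$ at $0$ and a band of length $-\lceil1/(1-r)\rceil$ at $1$. Its edges $0\to-1$ and $1\to2$ are good by Lemma \ref{chain}.

\begin{lemma}\label{unit}
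Let $\epsilon=\pm1$. Suppose that each $T_i$ has an entry at $t_i$, or a band of slope $t_i$ with at least two letters, and that $t_i\to t_i+\epsilon$ is good for $T_i$. Then $j\to j+\epsilon$ is good for $T$, where $j=t_1+t_2$.
\end{lemma}

\begin{proof}
Take the surface for $T_1$ of slope $t_1+\epsilon$ marked by the one-letter arc $y$, and the given surface for $T_2$. There is no fold, since $A_2$ does not use $y$, and all annuli are exact apart from the fact that the arc $y$ also lies in $A$. Its boundary compressing disk extends to $A$, so the sum is marked by this arc. Exchanging the roles of $T_1$ and $T_2$ gives a surface marked by the other arc toward $j$, which is labeled $x$.
\end{proof}

The next lemma is the step which allows an arbitrary rational summand, including $R(1/2)$. It uses two different decompositions of the same integer.

\begin{lemma}\label{middle}
Let $T_2=R(r)$ with $0<r<1$. Suppose that $T_1$ has a clean or positive entry at $j-1$, and a clean or negative entry at $j$. Then $j\to j-1/k$ is good for $T$ whenever $|k|\ge2$. Moreover $j$ is clean for $T$, unless the two entries have lengths $2$ and $-2$.
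\end{lemma}

\begin{proof}
By mirror symmetry, suppose that $\gamma$ has length $k\ge2$.

First suppose that $k$ is even, or that both ends of $\gamma$ lie in $\mathsf L$. Use the entry at $j$ and the positive band. The band does not fold with $\gamma$. A negative marking arc folds with the band at its ends in $\mathsf L$, and with $\gamma$ at common ends in $\mathsf R$. If its length is odd, choose it with both ends in $\mathsf R$. If its length is even, choose it so that its end in $\mathsf R$ is not an end of $\gamma$.

Next suppose that both ends of $\gamma$ lie in $\mathsf R$. Use the entry at $j-1$ and the negative band. Nothing folds with $\gamma$. A positive marking arc folds with the band at its ends in $\mathsf R$. If its length is odd, choose it with both ends in $\mathsf L$.

In each case there is at most one fold. If the exception in Lemma \ref{onefold} occurs, then the extra loop lies in $A$ and is based away from the ends of $\gamma$. So $G\cap\pi(A)$ is $\gamma$-thin, and Lemma \ref{glue} applies.

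For cleanness, omit $\gamma$ and use whichever entry is clean or has at least three letters. The same choices give at most one fold, and the exception does not occur.
\end{proof}

\subsection{The core of an algebraic tangle}

A tangle with given slope coordinates is {\em admissible} if there is a finite non-empty set $I\subset\mathbb Z$ with the following properties. There is an entry at every $t\in I$. The edge $t\to t\pm1$ is good whenever $t\in I$ and $t\pm1\notin I$. Finally, one of the following holds.
\begin{itemize}
\item[(A)] $I=\{g,g+1,\dots,h\}$ with $g<h$, and $t\to\infty$ is good for all $t\in I$. The entry at $g$ is clean or positive, the entry at $h$ is clean or negative, and the others are clean. If $h=g+1$, then the lengths are not $2$ and $-2$.
\item[(B)] All slopes in $I\cup\{\infty\}$ are clean, and $\infty\to t$ is good for every integer $t\notin I$.
\end{itemize}

\begin{lemma}\label{admissible}
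A tangle with a core $C$ is admissible in all coordinates. It satisfies {\rm (A)} if $\infty\notin C$, and {\rm (B)} if $\infty\in C$.
\end{lemma}

\begin{proof}
If $\infty\in C$, take $I=C\cap\mathbb Z$, which is non-empty because $C$ is connected and has at least two vertices.

Otherwise put $c=\min C$, $g=\lfloor c\rfloor$ and $h=\lceil\max C\rceil$. Then $g<h$. An edge between finite slopes cannot cross an integer, so $C$ contains every integer strictly between $g$ and $h$. If $g\notin C$, follow the decreasing edge path from $c$ to $g$. Its first edge leaves $C$. By Lemma \ref{chain}, all its edges are good, and so are $g\to\infty$ and $g\to g-1$. This gives an entry of length $\lceil1/(c-g)\rceil$. The argument at $h$ is the same. If $C$ lies in the open interval $(g,g+1)$, then it contains a point other than the midpoint, so one of the two entries has at least three letters.
\end{proof}

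\begin{lemma}\label{sum}
If $T_1$ is admissible, and $T_2$ is admissible or is $R(r)$ with $0<r<1$, then $T_1+T_2$ has a core.
\end{lemma}

\begin{proof}
First suppose that both are admissible, with sets $I_1,I_2$. Put $C=(I_1+I_2)\cup\{\infty\}$. By Lemma \ref{series} (1), $\infty$ is clean and every edge $\infty\to j$ is good, since in case (A) there is more than one choice of $t_i$. By Lemma \ref{chain}, every edge from an integer to a finite non-integer is good. For any two entries, we can choose marking arcs with no common end if their lengths have the same parity, and they have exactly one common end otherwise. So the integers in $C$ are clean by Lemma \ref{onefold}. If $j=t_1+t_2\in C$ and $j+\epsilon\notin C$, then $t_i+\epsilon\notin I_i$ for both $i$, and Lemma \ref{unit} applies. Thus $C$ is a core.

Now let $T_2=R(r)$, and put $J=I_1+\{0,1\}$. Lemma \ref{unit} shows that the edges from $J$ to other integers are good. If both $j-1$ and $j$ lie in $I_1$, then Lemma \ref{middle} shows that $j$ is clean and that all its edges to finite non-integers are good. Any other $j\in J$ is the slope of a sum of a band and an entry which is clean or has the same sign as the band. This sum has no fold, so $j$ is clean. For such $j$ the edge $\infty\to j$ is good. In case (A), $j$ is $g$ or $h+1$, and we apply Lemma \ref{series} (2b) to the opposite extreme of $J$. In case (B), we apply (2c). By Lemma \ref{chain}, the edges from $j$ to finite non-integers are good.

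In case (A), the edges from $J$ to $\infty$ are good by (2b), so $J$ is a core. In case (B), $J\cup\{\infty\}$ is a core by (2a) and (2c).
\end{proof}

We record one folded graph for repeated use. Take a band of length $m\ge2$ in $B_1$ and a band of length $-2$ in $B_2$. They fold along $z$ at $u$ and at $\bar u$, creating vertices $w$ and $\bar w$. The base points in $\mathsf R$ then have only edges labeled $z$, and an edge $x$ joins $w$ to $v$.
\begin{itemize}
\item[$(*)$] If $m\ge4$, then the component of $v$ in the letters $x,y$ is a path $yxy$ containing no other base point. If $m=2$, then it is the loop at $v$. The same holds at $\bar v$.
\end{itemize}

\begin{lemma}\label{end}
Let $Q=R(r_1)+R(r_2)$ be neither clasped nor small. Then $Q$ has a core. Moreover there are adjacent integers $\lambda,\mu$ such that $\lambda,\mu,\infty$ are clean and the following edges are good:
\[
\lambda\to\infty,\qquad \mu\to\infty,\qquad \infty\to j\ \ (j\ne\lambda),\qquad \lambda\to\lambda-1/k\ \ (|k|\ge2).
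\]
\end{lemma}

\begin{proof}
Let $t_i$ be the integer nearest to $r_i$, and put $\lambda=t_1+t_2$. The band at $t_i$ has length $m_i$ with $|m_i|\ge3$, so $t_i\to\infty$ is good. We shall obtain $\mu$ by moving one $t_i$ to the other side of $r_i$, where the band has two letters. Lemma \ref{series} then gives all assertions involving $\infty$.

Suppose first that $m_1=m_2=\pm3$. We may assume that $1/3\le r_i<1/2$ and that $r_1$ is not of the form $k/(2k+1)$. Then the expansions of $r_1$ and of $1-r_1$ each have an entry at least $3$ after the first. By Lemma \ref{chain}, the edges $1/3\to0$ and $1/2\to1$ are good for $R(r_1)$, which therefore satisfies (A) with $I=\{0,1\}$. By the proof of Lemma \ref{sum}, $\{0,1,2\}$ is a core. We take $\mu=1$.

In the other cases we show that $\{\lambda,\infty\}$ is a core. It suffices to show that $A$ is exact for the two bands alone, and for the two bands with any arc $\gamma$ of length $k\ne0$. Up to symmetry there are two cases.

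{\em Case 1: $m_1>0>m_2$.} The bands fold once at each point of $\mathsf R$. No path in $x,y$ leads from these folds to a base point, because $|m_i|\ge3$. The arc $\gamma$ does not fold at $\mathsf R$. If $|k|\ge2$, then at each end in $\mathsf L$ it folds along one edge, and the folding stops because the band continues with $z$. If $|k|=1$ and $\gamma$ joins $v$ to $\bar v$, then one neighbor of $v$ is identified with $\bar v$, and conversely. The folding stops because $v$ and $\bar v$ had no edge $z$. Thus $A$ is exact. Moving either $t_i$ gives two bands of the same sign, so $\mu$ is clean.

{\em Case 2: $m_1,m_2\ge3$, not both $3$.} The bands do not fold. If $k>0$, then neither does $\gamma$. If $k\le-3$, then $\gamma$ folds along one edge at each end, and $A$ is exact.

Let $k=-2$, with $\gamma$ from $v$ to $u$. The folding identifies the first vertices, and then the second vertices, of the side of the first band starting at $v$ and the side of the second band starting at $u$. The next letters are $y$ and $x$, so it stops. This new passage could join two base points only if $m_1=m_2=3$.

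Let $k=-1$. By symmetry, $\gamma$ is an edge $y$ from $v$ to $\bar v$. The neighbor of $v$ on the first band is identified with $\bar v$, and conversely. Then the two edges $z$ at each of $v,\bar v$ are folded. If $m_1\ge4$, the folding stops at interior vertices from which no path in $x,y$ reaches a base point. If $m_1=3$, it stops with an extra edge $x$ at each of $v,\bar v$. These edges are dead ends because $m_2\ge4$.

So $A$ is always exact. Finally, keep a band with $m_i\ge4$ and move the other integer. Then $\mu$ is clean by $(*)$.
\end{proof}

\begin{theorem}\label{core}
A non-rational algebraic tangle with no clasped end and no small end has a core.
\end{theorem}

\begin{proof}
We use induction on the number of rational tangles. An end has a core by Lemma \ref{end}. In any other sum, at least one summand is non-rational, and every non-rational summand is admissible by the induction hypothesis and Lemma \ref{admissible}. So Lemma \ref{sum} applies.
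\end{proof}

\begin{example}
The tangle $R(1/3)+R(1/5)$ has the core $\{0,\infty\}$, and adding $R(1/2)$ gives the core $\{0,1,\infty\}$. If we first change coordinates so that the core becomes $\{1/3,1/2\}$, then adding $R(1/2)$ gives the core $\{0,1,2\}$.
\end{example}

\subsection{Montesinos tangles in arbitrary knots}

\begin{proof} (of Theorem \ref{local})
Put $Q=R(r_1)+R(r_2)$, and let $T$ be the complementary tangle. We use the slope coordinates of $Q$. Given a class $e$ different from the class of $T$, orient $T$ so that $e$ is forbidden. This orientation need not extend over $K$. For a slope $s\notin e$, let $\chi(s)$ be the largest Euler characteristic of a spanning surface of slope $s$ which is oriented compatibly with $T$. Surfaces attaining this maximum are incompressible.

We use the following consequence of the loop theorem.
\begin{itemize}
\item[$(**)$] Let $S$ be an oriented surface in a tangle, and let $\gamma$ be an embedded arc on the boundary sphere with both ends on the same side of $S$. If $\wt S\cup\gamma$ is not injective, then $S_\gamma$ is compressible. Hence some oriented surface with the same boundary as $S_\gamma$, and without closed components, has Euler characteristic at least $\chi(S)+1$.
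\end{itemize}

Fix an integer $j\notin e$ and a maximal surface $S$ for $T$ of slope $j$. Take a surface of slope $j$ for $Q$ consisting of bands of lengths $m_1,m_2$. We say that $T$ {\em descends} from $j$ to an adjacent slope $s\notin e$ if $\chi(s)>\chi(j)$.

\begin{claim}\label{descent}
If $T$ descends to $j-1/k$ and the pretzel surface with bands $m_1,m_2,k$ is essential, then the surface for $Q$ extends to an essential spanning surface for $K$.
\end{claim}

\begin{proof}
Let $S'$ be maximal of slope $j-1/k$, and let $\gamma,\gamma'$ point toward $j$. Both $S'_\gamma$ and $S'_{\gamma'}$ have Euler characteristic at least $\chi(j)$, so they are incompressible. Close up $S'$ by the band toward $j$ in the opposite ball. The two sides of the resulting Seifert surface are the two sides of $S'$, one enlarged by $\gamma$ and the other by $\gamma'$. So this Seifert surface is essential. The union of $S'_\gamma$ and the two bands of $Q$ is its plumbing with the pretzel surface, along the saddle. Lemma \ref{plumb} completes the proof.
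\end{proof}

If $T$ does not descend from $j$, then by $(**)$, $\cB(S)$ contains no spanning arc. Since its paths preserve the side of $S$, it is represented by disjoint cycles in the letters $x,y$, at most one at each base point. Attach these cycles to the graph of the two bands. By Lemma \ref{normal}, if this graph injects and $A$ is exact, then $S$ extends the surface for $Q$ to an essential surface.

This always happens when $m_1$ and $m_2$ have the same sign. Indeed, each base point then has just one edge labeled $x$ or $y$, and this edge is followed by $z$.

\smallskip
{\em Proof under hypothesis {\rm (2)}.}
The class of $Q$ is $\infty$, so the class of $T$ is not, and we take $e=\infty$. Every descent from an integer has odd $k$. We use the bands $(q,2)$ at $j=0$ and $(q,-2)$ at $j=1$. Both surfaces are M\"obius bands.

Suppose that $T$ descends from $1$ to $0$, and take $j=0$. A descent from $0$ has $k\ne-1$. A third band of odd length $k>0$ causes no fold, and one of length $k\le-3$ causes a single fold at each base point. So the pretzel surface is essential. We are done whether or not $T$ descends from $0$.

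Otherwise take $j=1$. Denote the sides of the first band by
\[
v,a_1,\dots,a_{q-1},\bar v\quad(yzy\cdots y)\qquad\text{and}\qquad u,b_1,\dots,b_{q-1},\bar u\quad(zyz\cdots z).
\]
After folding, the second band adds edges $x$ from $v$ to $b_1$ and from $\bar v$ to $b_{q-1}$.

Suppose that $T$ does not descend. A cycle of length two at $v$ causes exactly the identifications $a_1=b_1$, $a_2=u$, $b_2=v$. A longer cycle folds only along the path $a_1,v,b_1,b_2$. A cycle at $u$ folds at most along the edge $a_2a_3$. The situation at the other end is symmetric. Since $q\ge7$, the two ends are separated by the edges $a_3a_4$ and $b_2b_3$, which are labeled $z$ and are not folded. So $A$ is exact.

Suppose that $T$ descends, necessarily with $k\ne1$. The side of the third band joining $v$ to $\bar v$ folds along one edge at each end if $k<0$, and along two if $k\ge5$. In these cases the other side does not fold. If $k=3$, we get the identifications
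\[
b_2=b_{q-1},\qquad b_{q-2}=b_1,\qquad b_3=\bar u,\qquad b_{q-3}=u.
\]
The path $b_3\cdots b_{q-3}$ survives since $q\ge7$, and the other side of the third band folds with it once at each end. Every fold is a homotopy equivalence. So the pretzel surface is essential, and Claim \ref{descent} applies.

\smallskip
{\em Proof under hypothesis {\rm (1)}.}
For $0<r\le1/2$, the tangle $R(r)$ has a band of length $-2$ at $1$. Unless $1/r$ is an odd integer, it also has a band of positive even length $m$ at $0$, since we can write $r=1/(m-r')$ with $|r'|<1$.

We choose $t_i\in\{0,1\}$ carrying such even bands, and put $j=t_1+t_2$, so that
\begin{itemize}
\item[(i)] the class of $T$ is not that of $j+1$, and
\item[(ii)] for some $i$, the class of $r_i$ is that of $t_i+1$.
\end{itemize}
If $r_2$ has even denominator, choose $t_1$ to satisfy (ii) and then $t_2$ to satisfy (i). Otherwise put $t_2=1$, and choose $t_1$ so that exactly one $r_i-t_i$ has odd numerator. Then $Q$ has the class of $j+1$, and (i) holds because $K$ is a knot.

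Let $e$ be the class of $j+1$. An orientation of an even band at $t_i$ forbids the class of $t_i+1$. By (ii), every spanning surface for $K$ which extends our surface for $Q$ is therefore nonorientable.

If $T$ descends from $j$, then $k$ is even, and the pretzel surface is a pair of pants. Each of its boundary circles has non-zero linking number with another one, so it is incompressible, and Claim \ref{descent} applies. Thus we may assume that $T$ does not descend and that the bands have opposite signs. Exchanging the summands if necessary, they have lengths $m$ and $-2$, as in $(*)$.

Suppose first that $\wt S\cup\gamma$ is injective for the loop $\gamma$ at each of $v$ and $\bar v$. Then $\cB(S)$ has cycles only at $u$ and $\bar u$, and these cause no fold. If $m\ge4$, then $A$ is exact by $(*)$.

If $m=2$, the folded graph of the bands consists of the two loops and the two edges $wu$, $\bar w\bar u$ labeled $z$. Transfer the loops to the side of $T$. They lie on opposite sides of $S$, so the union of $\wt S$ and both loops injects. Its image meets $\pi(A)$ in a groupoid which preserves sides. In the folded graph of this groupoid, the vertices $w,u,\bar w,\bar u$ are distinct: the first two lie on one side of $S$ and the last two on the other, and each pair has one front and one back vertex. Adding the two edges $z$ therefore causes no fold and no new path in $x,y$. Lemma \ref{normal} gives an essential surface.

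It remains to suppose that $\wt S\cup\gamma$ is not injective for a loop $\gamma$ at a point of $\mathsf L$. The surface $S_\gamma$ meets the sphere in $a\cup b$ and a circle $c$ separating $a$ from $b$. Let $S''$ have maximal Euler characteristic among oriented surfaces with this oriented boundary and no closed component. By $(**)$, $\chi(S'')>\chi(j)$.

The complement of $a\cup b\cup c$ on the sphere consists of two annuli. No arc from $a$ or $b$ to $c$ in these annuli is homotopic into $\wt{S''}$, since $(**)$ would then give $\chi(j)>\chi(S'')$. So the paths in the annuli which are homotopic into $\wt{S''}$ are represented by the sides of $c$ and by cycles at the sides of $a$ and $b$. Also, every component of $S''$ contains $a$ or $b$. A component bounded by $c$ alone is not a disk, since $T$ is essential, and discarding it would contradict the definition of $\chi(j)$.

We now construct a matching surface for $Q$. Let $E$ be a flat vertical band from $a$ to $b$. Let $Z$ be a horizontal annulus from the equator $c$ to a circle $O$ surrounding $E$. The two edges of $E$ and the circle $O$ form the tangle $Q_0=R(1/2)+R(1/2)$, whose summands are the left and right half balls. In each half ball, $E\cup Z$ consists of two disks of slope $1/2$.

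If $r_i<1/2$, the increasing edge path from $r_i$ reaches $1/2$ from a vertex $(n-1)/(2n-1)$ with $n\ge2$. The corresponding surface joins the two disks by a band from $E$ to $O$ with $n-1/2$ half twists. Let $F$ be the surface for $Q$ obtained by adding these bands. If both are present, they have the same handedness, because both $r_i$ are less than $1/2$ and the half turn about the vertical axis exchanges the two half balls.

\begin{claim}
The surface $S''\cup F$ is essential.
\end{claim}

\begin{proof}
The complement of $F$ retracts to a graph with a front vertex, a back vertex and four edges, one through each quadrant of the plane of $E$. The two upper letters carry the upper annulus, and the two lower letters carry the lower one. The sides of $E$ are two vertices. The sides of $Z$ are two cycles of length two, one in the upper letters and one in the lower letters.

Each side of the left band is a path of $n-1\ge1$ edges, alternating between the two left letters. It starts at a side of $E$ and ends on the side of $Z$ which carries the next letter of this alternation. The same holds on the right. Since the bands have the same handedness, each side of $E$ has at most one upper edge and at most one lower edge, and the two bands arrive at different vertices of each side of $Z$.

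So the graph is already folded. Its upper edges form the upper side of $Z$ together with disjoint single edges, none of which joins the two sides of $E$. The same holds for the lower edges. Each cycle coming from $S''$ therefore folds along at most one edge, and both annuli are exact. Now apply Lemma \ref{normal}.
\end{proof}

\begin{claim}
The spanning surface $S''\cup F^+$ for $K$ is nonorientable.
\end{claim}

\begin{proof}
Let $P$ be the spanning surface of $Q_0$ with bands $(2,-2)$, oriented to match $S$ along $a\cup b$. By $(*)$, $\gamma\in\cB(P)$. By $(**)$, $\partial P_\gamma$ bounds an oriented surface of positive Euler characteristic, which has a disk component. Both $O$ and $c$ are homologically non-trivial in the complement of the two strings of $Q_0$. So this disk is bounded by $\partial E$, and the remaining components form an oriented homology between $O$ and $c$. Hence $E\cup Z$ can be oriented with the same oriented boundary as $P_\gamma$.

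Suppose that $S''\cup F^+$ is orientable. Each component of $S''$ meets $E$, and $Z$ meets $S''$. So up to an overall sign, the orientation restricts to the given one on $S''$ and to the above one on $E\cup Z$. Then $K$ and $\partial P$ have the same orientation at the endpoints of each half ball. This orientation forbids the class of $t_i+1$ for both $i$, contrary to (ii).
\end{proof}

By Lemma \ref{plumb}, $S''\cup F^+$ is essential. This proves Theorem \ref{local}.
\end{proof}

\subsection{Algebraic knots}

\begin{proof} (of Theorem \ref{main})
The two algebraic tangles describe $K$ by a trivalent tree with at least two interior vertices and with rational tangles at the leaves. The piece at an interior vertex is symmetric in its three boundary spheres. So the complement of any end is a non-rational algebraic tangle, whose ends are the other ends of $K$. Such a tangle is essential, since an algebraic tangle containing a compressing disk for its punctured boundary is rational (\cite[Addendum 3.23]{R}, see also \cite[Lemma 2.8]{O2}).

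Suppose that $K$ has a clasped or small end. After twisting and possibly taking the mirror image, its slopes lie in $(0,1/2]$. In a clasped end, the slope other than $1/2$ has odd denominator. Since the type is not $(1/2,1/3)$, $(1/2,1/5)$ or $(1/3,1/3)$, Theorem \ref{local} applies.

Otherwise, let $Q$ be any end and let $T$ be its complement. By Theorem \ref{core}, $T$ has a core $C$. We use the coordinates of $Q$ and the integers $\lambda,\mu$ of Lemma \ref{end}. We claim that the hypothesis of Lemma \ref{close} holds at all three vertices of some Farey triangle.

Suppose that $\infty\in C$. Then $\infty$ is clean for both tangles. For $t\in\{\lambda,\mu\}$, either $t\in C$ and $t$ is clean for both, or $\infty\to t$ is good for $T$ and $t\to\infty$ is good for $Q$. So we take the triangle $\{\infty,\lambda,\mu\}$.

Suppose that $\infty\notin C$. Then $T$ satisfies (A) by Lemma \ref{admissible}. Let $t\in\{g,g+1\}$. If $t\ne\lambda$, then $t\to\infty$ is good for $T$ and $\infty\to t$ is good for $Q$. This happens for at least one $t$, and it serves for both $t$ and $\infty$. If $t=\lambda$, we use the entry of $T$ at $\lambda$. Either $\lambda$ is clean for both tangles, or $s\to\lambda$ is good for $T$ for a finite non-integer $s$, and then $\lambda\to s$ is good for $Q$. So we take the triangle $\{\infty,g,g+1\}$.

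One vertex of the triangle lies in the class forbidden by the orientation of $K$. At this vertex, Lemma \ref{close} gives an essential nonorientable spanning surface for $K$.
\end{proof}

\end{document}
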